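\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\sRS}{\sigma_{\mathrm{RS}}}

\begin{document}

\title[A Rudin--Shapiro counterexample on modulation spaces]
{Rudin--Shapiro polynomials and unbounded \\
pseudo-differential operators \\ on modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sugimoto and Tomita showed that an operator with symbol in
$S_{1,\delta}^m$ ($0<\delta<1$) can be unbounded on $M^{p,q}(\R^n)$
as soon as $m>-|1/q-1/2|\delta n$. We give a short proof which
reduces to counting the coefficients of a Rudin--Shapiro polynomial.
\end{abstract}

\maketitle

\section{Introduction}

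The modulation spaces $M^{p,q}$ of Feichtinger \cite{Feichtinger}
measure how a function is distributed in position and frequency.
They are well suited to pseudo-differential operators with symbols
in $S_{0,0}^0$, which act boundedly on them by the results of
Tachizawa \cite{Tachizawa}, Gr\"ochenig and Heil \cite{GH}, and Toft
\cite{Toft}. On $M^{2,2}=L^2$, the theorem of Calder\'on and
Vaillancourt \cite{CV} also covers $S_{1,\delta}^0$ for every
$\delta<1$. Sugimoto and Tomita discovered that this does not persist
when $q\neq2$.

\begin{thm}[{\cite[Theorem 1.1]{ST}}]\label{thm:intro}
Suppose that $1<p,q<\infty$, $0<\delta<1$ and
$m>-|1/q-1/2|\delta n$. Then some operator with symbol in
$S_{1,\delta}^m$ is unbounded on $M^{p,q}(\R^n)$.
\end{thm}

They proved in \cite{ST2} that the range of $m$ is optimal for $p=2$.
See Kato and Tomita \cite{KT} for a consequence concerning
$\alpha$-modulation spaces. The only earlier proof of Theorem
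\ref{thm:intro} known to us is that of \cite{ST}. It uses sums of
dilated wave packets for both the symbol and the test functions. The
norm of the input is estimated by integration by parts and convolution
inequalities, and that of the output by pairing with the Fourier
transform of a B-spline. The case $q<2$ then follows from duality and
the calculus of adjoint symbols.

The purpose of this note is to give a proof which needs none of these
steps. We take a symbol periodic in $x$, and test it on trigonometric
polynomials multiplied by one fixed function. Every $M^{p,q}$-norm
that occurs is then a fixed multiple of the $\ell^q$-norm of a finite
sequence. What remains is to find polynomials with many coefficients
$\pm1$ and a small supremum, and the Rudin--Shapiro recursion provides
them. The same symbol serves for $q<2$ and $q>2$, and the proof covers
all $0<p,q\le\infty$. As a supplement, we also recover the more precise
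result of \cite{ST} about the particular symbol constructed there.

Two ideas are taken from \cite{ST}: the operator is a multiplication
on each dyadic annulus, as it already is in Ching's example
\cite{Ching}, and for $q>2$ the test function is chosen to cancel the
oscillation of the multiplier. The polynomials and their supremum
bound are due to Shapiro \cite{Shapiro} and Rudin \cite{Rudin}; they
are a classical source of bounded functions whose Fourier coefficients
are large in $\ell^q$, $q<2$. Lemma \ref{lem:norm} is a form of the
well-known relation between modulation norms and Fourier coefficients
(see, for instance, \cite{RSTT,TN}). Our contribution is to combine
these elementary facts, all of which are proved below.

\section{Main Result}

We write $\widehat f(\xi)=\int_{\R^n}e^{-ix\cdot\xi}f(x)\,dx$ and
$(f,g)=\int_{\R^n}f\overline g\,dx$, and call the support of
$\widehat f$ the spectrum of $f$. A smooth function $\sigma$ on
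$\R^n\times\R^n$ belongs to $S_{1,\delta}^m$ if
\[
|\partial_\xi^\alpha\partial_x^\beta\sigma(x,\xi)|
\le C_{\alpha,\beta}(1+|\xi|)^{m-|\alpha|+\delta|\beta|}
\]
for all multi-indices $\alpha,\beta$. It acts on the Schwartz space
$\calS(\R^n)$ by
\[
\sigma(X,D)f(x)=\frac{1}{(2\pi)^n}
\int_{\R^n}e^{ix\cdot\xi}\,\sigma(x,\xi)\,\widehat f(\xi)\,d\xi .
\]

For a window $\gamma\in\calS(\R^n)\setminus\{0\}$ and
$0<p,q\le\infty$, put
\[
V_\gamma f(x,\xi)
=\int_{\R^n}f(t)\,\overline{\gamma(t-x)}\,e^{-i\xi\cdot t}\,dt,
\qquad
\|f\|_{M^{p,q}}
=\big\|\,\|V_\gamma f(x,\xi)\|_{L^p_x}\big\|_{L^q_\xi}.
\]
The tempered distributions for which this (quasi-)norm is finite form
the space $M^{p,q}(\R^n)$. A change of window gives an equivalent
(quasi-)norm (\cite[Proposition 11.3.2]{Grochenig}, and \cite{GS} for
exponents below $1$). We may therefore fix $\gamma$ with
\begin{equation}\label{eq:window}
\widehat\gamma\ge0,\qquad
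\operatorname{supp}\widehat\gamma\subset\{|\xi|<1/4\}.
\end{equation}
An operator $T$ is called unbounded on $M^{p,q}$ if there is no
constant $A$ such that $\|Tf\|_{M^{p,q}}\le A\|f\|_{M^{p,q}}$ for all
$f\in\calS(\R^n)$.

From now on, $m\in\R$ and $0<\delta<1$. Fix an integer $j_0\ge0$ and a
smooth function $\eta$ which is supported in
$\{2^{-1/2}\le|\xi|\le2^{1/2}\}$ and equals $1$ on
$\{2^{-1/4}\le|\xi|\le2^{1/4}\}$. We consider symbols of the form
\begin{equation}\label{eq:symbol}
\sigma(x,\xi)=\sum_{j=j_0}^\infty 2^{jm}\,a_j(x)\,\eta(2^{-j}\xi).
\end{equation}
The Rudin--Shapiro polynomials are given by $P_0=Q_0=1$ and
\[
P_{\ell+1}(t)=P_\ell(t)+e^{i2^\ell t}Q_\ell(t),\qquad
Q_{\ell+1}(t)=P_\ell(t)-e^{i2^\ell t}Q_\ell(t).
\]
Let $\sRS$ be the symbol \eqref{eq:symbol} with
\begin{equation}\label{eq:RS}
a_j=N_j^{-n/2}R_j,\qquad\text{where}\quad
N_j=2^{\lfloor j\delta\rfloor},\quad
R_j(x)=P_{\lfloor j\delta\rfloor}(x_1)\cdots
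P_{\lfloor j\delta\rfloor}(x_n).
\end{equation}
The following theorem contains Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
The symbol $\sRS$ belongs to $S_{1,\delta}^m$, and $\sRS(X,D)$ is
unbounded on $M^{p,q}(\R^n)$ for all $0<p,q\le\infty$ such that
$m>-|1/q-1/2|\delta n$.
\end{thm}

To state the supplement, let $\Phi\in\calS(\R^n)\setminus\{0\}$ have
spectrum in $\{|\xi|\le1/8\}$, and let $\sigma_\delta$ be the symbol
\eqref{eq:symbol} with
\begin{equation}\label{eq:ST}
a_j(x)=\sum_{k\in\Z^n,\ 0<|k|\le L}e^{-ik\cdot(Lx-k)}\,\Phi(Lx-k),
\qquad L=2^{j\delta/2}.
\end{equation}
This is the symbol of \cite{ST}, where some further normalizations are
imposed. Recall that every $\sigma\in S_{1,\delta}^m$ has an adjoint
symbol $\sigma^*\in S_{1,\delta}^m$, characterized by
$(\sigma(X,D)f,g)=(f,\sigma^*(X,D)g)$ for $f,g\in\calS(\R^n)$
(\cite[Chapter 2, Theorem 2.6]{Kumano-go}).

\begin{thm}[{\cite[Theorem 2.1]{ST}}]\label{thm:ST}
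The symbols $\sigma_\delta$ and $\sigma_\delta^*$ belong to
$S_{1,\delta}^m$. Under the hypotheses of Theorem \ref{thm:intro},
$\sigma_\delta(X,D)$ is unbounded on $M^{p,q}(\R^n)$ if $q\ge2$, and
$\sigma_\delta^*(X,D)$ is unbounded on $M^{p,q}(\R^n)$ if $q\le2$.
\end{thm}

\section{Proof}

\begin{lem}\label{lem:symbol}
Suppose that the smooth functions $a_j$ are uniformly bounded and that
$a_j$ has spectrum in $\{|\xi|\le\kappa2^{j\delta}\}$, with $\kappa$
independent of $j$. Then the symbol \eqref{eq:symbol} belongs to
$S_{1,\delta}^m$, and
\begin{equation}\label{eq:action}
\sigma(X,D)[e^{i2^jx_1}f]=2^{jm}\,e^{i2^jx_1}a_jf
\end{equation}
whenever $j\ge j_0$ and $f\in\calS(\R^n)$ has spectrum in
$\{|\xi|\le2^{j-3}\}$.
\end{lem}

\begin{proof}
Take $K\in\calS(\R^n)$ with $\widehat K=1$ on $\{|\xi|\le\kappa+1\}$.
Differentiating the identity
$a_j=a_j*[2^{j\delta n}K(2^{j\delta}\cdot)]$ gives Bernstein's
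inequality
\[
\|\partial^\beta a_j\|_{L^\infty}
\le2^{j\delta|\beta|}\|\partial^\beta K\|_{L^1}\|a_j\|_{L^\infty}.
\]
Thus $\partial_\xi^\alpha\partial_x^\beta$ of the $j$-th term of
\eqref{eq:symbol} is $O(2^{j(m-|\alpha|+\delta|\beta|)})$. The terms
are supported in non-overlapping annuli on which $1+|\xi|\sim2^j$, so
$\sigma\in S_{1,\delta}^m$. The spectrum of $e^{i2^jx_1}f$ lies in
$\{2^{j-1/4}\le|\xi|\le2^{j+1/4}\}$, where
$\sigma(x,\xi)=2^{jm}a_j(x)$. This gives \eqref{eq:action}.
\end{proof}

For a trigonometric polynomial
$F(x)=\sum_{k\in\Z^n}c_ke^{ik\cdot x}$, we write
$[F]_q=\|(c_k)\|_{\ell^q}$. Multiplication by $e^{i2^jx_1}$ shifts the
coefficients, so it does not change $[F]_q$.

\begin{lem}\label{lem:norm}
For $0<p,q\le\infty$ and every trigonometric polynomial $F$,
\[
\|F\gamma\|_{M^{p,q}}=[F]_q\,\|\gamma\|_{M^{p,q}}.
\]
\end{lem}

\begin{proof}
We have
$V_\gamma[F\gamma](x,\xi)=\sum_kc_kV_\gamma\gamma(x,\xi-k)$. Since
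$V_\gamma\gamma(x,\cdot)$ is the Fourier transform of
$\gamma\,\overline{\gamma(\cdot-x)}$, condition \eqref{eq:window}
shows that the $k$-th term vanishes unless $|\xi-k|<1/2$. These balls
are disjoint and do not depend on $x$. The identity follows on taking
the $L^p$-norm in $x$ and then the $L^q$-norm in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By induction and the parallelogram law, $P_\ell$ and $Q_\ell$ have the
form $\sum_{0\le k<2^\ell}\pm e^{ikt}$ and satisfy
$|P_\ell|^2+|Q_\ell|^2=2^{\ell+1}$. Hence
\[
R_j(x)=\sum_{k\in\{0,\dots,N_j-1\}^n}\pm e^{ik\cdot x}
\qquad\text{and}\qquad |R_j(x)|\le(2N_j)^{n/2}.
\]
So Lemma \ref{lem:symbol} applies to \eqref{eq:RS}, and
$\sRS\in S_{1,\delta}^m$. Counting coefficients, we find
\begin{equation}\label{eq:count}
[R_j]_q=[\overline{R_j}]_q=N_j^{n/q},\qquad
[R_j\overline{R_j}]_q\ge N_j^n,
\end{equation}
where the inequality holds because the constant term of
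$R_j\overline{R_j}$ is $N_j^n$.

Suppose that $\sRS(X,D)$ is bounded on $M^{p,q}$ with constant $A$.
Let $F=1$ or $F=\overline{R_j}$. As $\delta<1$, the spectrum of
$F\gamma$ lies in $\{|\xi|\le2^{j-3}\}$ for large $j$. Applying the
operator to $e^{i2^jx_1}F\gamma$, we obtain from \eqref{eq:action} and
Lemma \ref{lem:norm} that
\[
2^{jm}N_j^{-n/2}\,[R_jF]_q\le A\,[F]_q .
\]
By \eqref{eq:count}, the two choices of $F$ give, respectively,
\[
2^{jm}N_j^{n(1/q-1/2)}\le A
\qquad\text{and}\qquad
2^{jm}N_j^{n(1/2-1/q)}\le A .
\]
Since $N_j\sim2^{j\delta}$, letting $j\to\infty$ yields
$m+|1/q-1/2|\delta n\le0$, contrary to the hypothesis.
\end{proof}

Theorem \ref{thm:intro} is now fully proved. The supplement follows
from the same two lemmas, once we have located enough large Fourier
coefficients.

\begin{proof}[Proof of Theorem \ref{thm:ST}]
The functions \eqref{eq:ST} are bounded by
$\sup_y\sum_{k\in\Z^n}|\Phi(y-k)|<\infty$, and the $k$-th term has
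spectrum in $\{|\xi+Lk|\le L/8\}$. Since $L^2=2^{j\delta}$, Lemma
\ref{lem:symbol} applies with $\kappa=2$. Hence $\sigma_\delta$, and
with it $\sigma_\delta^*$, belongs to $S_{1,\delta}^m$.

In what follows $j$ is large, and the constants $c,C>0$ do not depend
on $j$. Put $w=|\gamma|^2$. By \eqref{eq:window}, $w$ has spectrum in
$\{|\xi|<1/2\}$. Also $w>0$ on $\{|x|\le1\}$, because
$\operatorname{Re}\gamma(x)
=(2\pi)^{-n}\int\cos(x\cdot\xi)\,\widehat\gamma(\xi)\,d\xi>0$ there.
Fix a closed ball $B\subset\{|\xi|\le1/8\}$ on which $\widehat\Phi$
has no zero, and let
\[
E=\Z^n\cap\bigcup_{0<|k|\le L}L(B-k).
\]
The union consists of $\sim L^n$ disjoint balls of radius $\sim L$, so
$\#E\sim L^{2n}$.

For $\nu\in E$, put $d_\nu=\widehat{a_jw}(\nu)$. If $\nu\in L(B-k)$,
then only the $k$-th term of \eqref{eq:ST} contributes to $d_\nu$,
since $|\nu+Lk'|\ge7L/8>L/8+1/2$ for $k'\neq k$. The substitution
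$y=Lx-k$ and the mean value theorem give
\begin{align*}
L^n|d_\nu|
&=\left|\int_{\R^n}e^{-i(k+\nu/L)\cdot y}\,\Phi(y)\,
w\Big(\frac{k+y}{L}\Big)\,dy\right|\\
&\ge|\widehat\Phi(k+\nu/L)|\,w(k/L)
-\frac{\|\nabla w\|_{L^\infty}}{L}\int_{\R^n}|y|\,|\Phi(y)|\,dy
\ \ge\ c .
\end{align*}
Now set
\[
F(x)=\sum_{\nu\in E}\frac{\overline{d_\nu}}{|d_\nu|}\,e^{-i\nu\cdot x},
\qquad f=e^{i2^jx_1}F\gamma,\qquad g=e^{i2^jx_1}\gamma .
\]
The spectrum of $F\gamma$ lies in
$\{|\xi|\le2L^2+1\}\subset\{|\xi|\le2^{j-3}\}$, so \eqref{eq:action}
gives
\begin{equation}\label{eq:pair}
(f,\sigma_\delta^*(X,D)g)=(\sigma_\delta(X,D)f,g)
=2^{jm}\sum_{\nu\in E}|d_\nu|\ge c\,2^{j(m+\delta n/2)}.
\end{equation}
On the other hand, for any fixed $r,s$, Lemma \ref{lem:norm} gives
$\|f\|_{M^{r,s}}\le C2^{j\delta n/s}$ and $\|g\|_{M^{r,s}}\le C$.
Plancherel's theorem and H\"older's inequality show that
\[
|(u,v)|=\frac{1}{(2\pi)^n\|\gamma\|_{L^2}^2}
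\left|\int_{\R^{2n}}V_\gamma u\,\overline{V_\gamma v}\,dx\,d\xi\right|
\le C\|u\|_{M^{p,q}}\|v\|_{M^{p',q'}}
\]
for $u,v\in\calS(\R^n)$, where $p',q'$ are the conjugate exponents.

If $\sigma_\delta(X,D)$ is bounded on $M^{p,q}$, the pairing in
\eqref{eq:pair} is therefore at most $C2^{j\delta n/q}$, and so
$m\le(1/q-1/2)\delta n$. If $\sigma_\delta^*(X,D)$ is bounded on
$M^{p,q}$, it is at most $C2^{j\delta n/q'}$, and so
$m\le(1/2-1/q)\delta n$. The first conclusion contradicts the
hypothesis on $m$ when $q\ge2$, and the second does so when $q\le2$.
\end{proof}

\end{document}
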